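\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{thrmx}{Theorem}
\renewcommand{\thethrmx}{\Alph{thrmx}}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{ques}[thrm]{Question}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}

\title{K\"ahler packages with prescribed intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a factor depending only on the degree, the size of the largest cone on which a given form is the volume polynomial of some algebra satisfying the mixed hard Lefschetz theorem and Hodge--Riemann relations in degrees at most $k$. The answer is a semidefinite condition: the intersection numbers must factor through Hilbert spaces. It follows that each degree of the Hodge--Riemann relations constrains intersection numbers more than all lower degrees together, and that there are hyperbolic polynomials which carry a K\"ahler package only on an arbitrarily small part of their hyperbolicity cone. On compact K\"ahler manifolds the method gives a criterion, again up to dimensional constants, for the mixed hard Lefschetz property of classes that need not be nef.
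\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
All vector spaces and algebras below are finite dimensional, except for symmetric algebras. The symbols $c_n$ and $C_n$ stand for positive constants that depend only on $n$ and may change from line to line.

\subsection{Motivation}
Let $X$ be a compact K\"ahler manifold of dimension $n$, let $p+q\le n$, and let $\alpha_1,\dots,\alpha_{n-p-q},\eta$ be real $(1,1)$-classes. Put $\Omega=\alpha_1\cdots\alpha_{n-p-q}$ and consider two properties.
\begin{description}
\item[(HL)] Multiplication by $\Omega$ maps $H^{p,q}(X)$ isomorphically onto $H^{n-q,n-p}(X)$.
\item[(HR)] The Hermitian form $\mathrm{i}^{p-q}(-1)^{(p+q)(p+q-1)/2}\int_X\Omega\, u\,\overline v$ is positive definite on the kernel of $\Omega\eta$ in $H^{p,q}(X)$.
\end{description}
Both hold for K\"ahler classes, by Dinh--Nguy\^en \cite{DN06} and Cattani \cite{Cat08}. Hu, Shang and Xiao \cite[Question 1.1]{HSX23} asked for which classes they hold in general, with a view to K\"ahler packages in which strong positivity is not available. They gave a sufficient condition for free line bundles, extending the work of de Cataldo--Migliorini \cite{dCM02} and the criterion on tori in \cite{HX22}. Criteria for semiample and nef classes have since been obtained by Hu \cite{Hu26} and Li--Zheng \cite{LZ26}; see also \cite{AHL25} for the abstract theory.

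These results start from a ring that already has a K\"ahler package, and study the boundary of its cone. In many applications the order is the opposite. One starts from a family of numbers, and looks for an algebra with a K\"ahler package having them as intersection numbers. This leads to the following form of the question.

\begin{ques}\label{ques}
Let $f$ be a form of degree $n$ on a real vector space and let $K$ be a convex cone in that space. When is $f$ the volume polynomial of a graded algebra in which the classes of $K$ satisfy (HL) and (HR)?
\end{ques}

In other words, what does the K\"ahler package say about intersection numbers? In degrees $0$ and $1$ the answer is the Hodge index theorem, whose consequences form the theory of Lorentzian polynomials \cite{BH20,BL23}. In a degree $j\ge2$ there is a basic difficulty. Whether a class is primitive is tested against all classes of degree $j-1$, and most of these are invisible from $f$. So the algebra generated by $K$, modulo numerical equivalence, need not satisfy (HR), and the algebra in Question \ref{ques} is an unknown of unbounded dimension.

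Zeng \cite{Zen26} recently introduced the classes of polynomials arising from algebras with the Hodge--Riemann relations in degrees at most $k$, in order to study inequalities for intersection numbers. The invariants $R_k$ below are a quantitative variant of that idea. For the geometric realization problem, and for inequalities obtained from geometry, see \cite{Huh26,HMWX26}.

\subsection{The main result}
A \emph{Poincar\'e algebra of degree $n$} is a commutative graded real algebra $A=\bigoplus_{j=0}^nA^j$, with $A^0=\R$, together with a linear form $\int\colon A^n\to\R$ that makes the pairings $A^j\times A^{n-j}\to\R$ perfect.

\begin{defn}\label{def package}
Let $2k\le n$. A subset $K\subset A^1$ has the \emph{K\"ahler package up to degree $k$} if the following holds for all $j\le k$ and all $\eta,\alpha_1,\dots,\alpha_{n-2j}\in K$. With $\Omega=\alpha_1\cdots\alpha_{n-2j}$, the form $Q_\Omega(u,v)=\int\Omega uv$ is nondegenerate on $A^j$, and $(-1)^jQ_\Omega$ is positive definite on the kernel of $\Omega\eta\colon A^j\to A^{n-j+1}$.
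\end{defn}

For $k=\lfloor n/2\rfloor$ this is the full mixed K\"ahler package. The model is the K\"ahler cone in $\bigoplus_jH^{j,j}(X,\R)$.

Let $f$ be a form of degree $n$ on a real vector space $V$, and let $\omega\in V$ satisfy $f(\omega)=1$. Let $Y$ be the kernel of the differential of $f$ at $\omega$, so that $V=\R\omega\oplus Y$. We record the intersection numbers in the linear form $\lambda$ on $\Sym Y=\bigoplus_aS^aY$ which vanishes in degrees greater than $n$ and satisfies
\[
f(t\omega+y)=\sum_{a=0}^n\binom na t^{n-a}\lambda(y^a).
\]
Thus $\lambda(y_1\cdots y_a)$ plays the role of $y_1\cdots y_a\,\omega^{n-a}$. We have $\lambda(1)=1$ and $\lambda(Y)=0$.

Fix the closed unit ball $\cB$ of a norm on $Y$. If an open convex cone $K\ni\omega$ without lines is given, the natural choice is $\cB=\{y:\omega\pm y\in\overline K\}$. For $1\le k\le n/2$, let $R_k(f)$ be the supremum of the $r>0$ for which there are a Poincar\'e algebra $A$ of degree $n$ and a linear map $\iota\colon V\to A^1$ such that
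\begin{itemize}
\item $\int\iota(v)^n=f(v)$ for all $v\in V$;
\item $\iota(\omega+r\cB)$ has the K\"ahler package up to degree $k$.
\end{itemize}
The supremum of the empty set is $0$. The next definition involves nothing but $f$.

\begin{defn}\label{def fact}
A \emph{Hilbert factorization} of $f$, of level $k$ and radius $r$, is a family of Euclidean seminorms $\|\cdot\|_a$ on $S^aY$, $0\le a\le k$, with the following properties.
\begin{description}
\item[(F1)] $\|1\|_0=1$, and $\|y\|_1^2=-\lambda(y^2)$ for $y\in Y$.
\item[(F2)] $\|yz\|_{a+1}\le\|z\|_a$ for $a<k$, $z\in S^aY$ and $y\in r\cB$.
\item[(F3)] $|\lambda(zz'y_1\cdots y_c)|\le\|z\|_a\|z'\|_b$ for $a,b\le k$, $z\in S^aY$, $z'\in S^bY$, $c\ge0$ and $y_1,\dots,y_c\in r\cB$.
\end{description}
Let $\rho_k(f)$ be the supremum of the radii of the factorizations of level $k$.
\end{defn}

Here a Euclidean seminorm is the square root of a positive semidefinite quadratic form. Our main result is that the two radii agree up to a constant.

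\begin{thrmx}\label{main}
For every $f$, every $\cB$ and $1\le k\le n/2$,
\[
c_n\,\rho_k(f)\le R_k(f)\le C_n\,\rho_k(f).
\]
\end{thrmx}

The constants depend neither on the number of variables nor on the shape of $\cB$. As far as we know, no description of this kind was available for any $k\ge2$.

\begin{rmk}
Conditions (F1)--(F3) are linear equations and linear matrix inequalities in $\lambda$ and the Gram matrices of the seminorms. If $\cB$ is a polytope, it is enough to impose them at its vertices. So Question \ref{ques} is decided, up to a constant factor, by a semidefinite program. For fixed $r$, the forms that admit a factorization form a convex set. This set is closed, because (F1) and (F2) bound the Gram matrices. Hence, if $R_k(f_i)\ge1$ for a family of forms with the same $\omega$ and $Y$, then $R_k\ge c_n$ on the closed convex hull of the family.
\end{rmk}

Theorem \ref{main} lets us compare the degrees with one another. Recall that $f$ is \emph{hyperbolic} with respect to $\omega$ if $t\mapsto f(t\omega+y)$ has only real roots for every $y\in Y$. Its hyperbolicity cone is the component of $\{f>0\}$ containing $\omega$. By G\aa rding \cite{Gar59}, the Hodge index inequalities hold on this cone. The basic example, the determinant of Hermitian matrices, is the volume polynomial of a complex torus and has the full K\"ahler package there.

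\begin{thrmx}\label{hierarchy}
\begin{enumerate}
\item Let $4\le d\le n$ and $m\ge d$, and let $\cB$ be the Euclidean unit ball of $Y=\R^m$. There is a hyperbolic form $f$ of degree $n$ whose hyperbolicity cone contains $\omega+\frac1n\cB$, and such that
\[
c_n\,m^{-\frac{k-1}{2d-4}}\le R_k(f)\le C_n\,m^{-\frac{k-1}{2d-4}}\qquad\text{for }1\le k\le d/2.
\]
\item Let $k\ge1$ and $n=2k+2$. For every $f$ and every $\cB$,
\[
R_{k+1}(f)\ge c_n\,(\dim Y)^{-\frac1{4k}}\,R_k(f).
\]
\end{enumerate}
\end{thrmx}

Take $d=2k+2$ in (1). Then $R_k(f)/R_{k+1}(f)$ has order $m^{1/(4k)}$. So for every $k$ the relations in degree $k+1$ constrain intersection numbers beyond the package up to degree $k$, by an unbounded factor. By (2), the exponent is the best possible when $n=2k+2$.

We also obtain a statement on a fixed manifold. Let $\omega$ be a K\"ahler class on $X$. If $u=\sum_r\omega^ru_r$ is the Lefschetz decomposition of $u\in H^{p,q}(X)$, let $\|u\|^2$ be the sum of the values of the Hodge--Riemann forms of $\omega$ on the primitive classes $u_r$. Declare different bidegrees orthogonal. For $y\in H^{1,1}(X,\R)$, let $N_\omega(y)$ be the operator norm of multiplication by $y$ on $H^*(X,\C)$.

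\begin{thrmx}\label{manifold}
Let $\cB\subset H^{1,1}(X,\R)$ be a convex set with $\cB=-\cB$.
\begin{enumerate}
\item If $N_\omega\le c_n$ on $\cB$, then {\rm(HL)} and {\rm(HR)} hold in all bidegrees for all $\alpha_i,\eta\in\omega+\cB$.
\item If {\rm(HL)} holds in all bidegrees for all $\alpha_i\in\omega+\cB$, then $N_\omega\le C_n$ on $\cB$.
\end{enumerate}
\end{thrmx}

No positivity is assumed for the classes in $\omega+\cB$, and the constants do not involve the Betti numbers.

These results have three limitations. They do not give the exact value of $R_k$. The algebras we construct are not claimed to be cohomology rings. Finally, the cone lies in a fixed vector space, so the linear relations among its elements must hold in the algebra; we make no claim about limits in which these relations hold only approximately.

Section \ref{sec norms} contains the dimension-free estimate on which the upper bounds rest, and the proof of Theorem \ref{manifold}. In Section \ref{sec construct} we build an algebra from a factorization. Theorems \ref{main} and \ref{hierarchy} are proved in Section \ref{sec proof}.

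\section{Hodge norms and dimension-free estimates}\label{sec norms}

We first isolate the linear algebra of one Lefschetz decomposition. Scalars may be real or complex.

\begin{defn}
A \emph{polarized flag} is a flag $0=F^{-1}\subset F^0\subset\dots\subset F^k$ with a Hermitian form $Q$ on $F^k$, for which there is a $Q$-orthogonal decomposition
\[
F^j=P^0\oplus\dots\oplus P^j\qquad(0\le j\le k)
\]
with $(-1)^jQ$ positive definite on $P^j$. Its \emph{Hodge norm} is given by $\|\sum_ju_j\|^2=\sum_j(-1)^jQ(u_j,u_j)$, where $u_j\in P^j$.
\end{defn}

For $u\in F^j$ we clearly have
\begin{equation}\label{dual}
\|u\|=\sup\{|Q(u,v)|:v\in F^j,\ \|v\|\le1\}.
\end{equation}
Put $\nu(u)=\sup\{|Q(u,w)|:w\in F^{j-1},\ \|w\|\le1\}$. If $u=u_j+u'$ with $u_j\in P^j$ and $u'\in F^{j-1}$, then $\nu(u)=\|u'\|$ and $(-1)^jQ(u,u)\ge\|u_j\|^2-\|u'\|^2$. Hence
\begin{equation}\label{garding}
\|u\|^2\le(-1)^jQ(u,u)+2\nu(u)^2.
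\end{equation}

\begin{lem}\label{perturb}
Let $Q'$ be a Hermitian form on $F^j$ and let $\eta\colon F^{j-1}\to F^j$ be linear. Assume that
\[
|Q'(u,v)-Q(u,v)|\le\tfrac1{10}\|u\|\|v\|,\qquad\|\eta w-w\|\le\tfrac1{10}\|w\|
\]
for $u,v\in F^j$ and $w\in F^{j-1}$. Then $Q'$ is nondegenerate, and $(-1)^jQ'$ is positive definite on the $Q'$-orthogonal complement of $\eta F^{j-1}$.
\end{lem}

\begin{proof}
Nondegeneracy follows from \eqref{dual}. Let $u$ be $Q'$-orthogonal to $\eta F^{j-1}$. Then
\[
Q(u,w)=Q(u,w-\eta w)+(Q-Q')(u,\eta w),
\]
so $\nu(u)\le(\frac1{10}+\frac{11}{100})\|u\|\le\frac14\|u\|$. By \eqref{garding}, $(-1)^jQ'(u,u)\ge(1-\frac18-\frac1{10})\|u\|^2$.
\end{proof}

To treat all bidegrees at once we work with modules. Let $V$ be a real vector space and let $M=\bigoplus_{j=0}^dM^j$ be a graded $\Sym V$-module. Assume that $M$ has a Hermitian form $\langle\cdot,\cdot\rangle$ which pairs $M^j$ perfectly with $M^{d-j}$ and for which the elements of $V$ are self-adjoint. Definition \ref{def package} makes sense for subsets of $V$, with $d$ in place of $n$ and $Q_\Omega(u,v)=\langle\Omega u,v\rangle$.

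If $\{\omega\}$ has the K\"ahler package up to degree $k$, then multiplication by $\omega$ embeds $M^{j-1}$ in $M^j$ for $j\le k$. The forms $Q_{\omega^{d-2j}}$ are compatible with these embeddings and make $M^0\subset\dots\subset M^k$ a polarized flag. We use its Hodge norm.

\begin{prop}\label{estimate}
Let $\cB\subset V$ be a nonempty convex set with $\cB=-\cB$, and assume that $\omega+\cB$ has the K\"ahler package up to degree $k$ on $M$. There is a constant $C\ge1$, depending only on $d$, such that for all $y,y_1,\dots,y_s\in\cB$:
\begin{enumerate}
\item[$(a_j)$] $\|yw\|\le C\|w\|$ for $w\in M^{j-1}$ and $j\le k$;
\item[$(b_{j,s})$] $|\langle y_1\cdots y_s\,\omega^{d-2j-s}u,v\rangle|\le C\|u\|\|v\|$ for $u,v\in M^j$, $j\le k$ and $0\le s\le d-2j$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $j$ and, for fixed $j$, on $s$. The number of steps is bounded in terms of $d$, so we may enlarge $C$ at each step. Since $M^{-1}=0$, the statements in degree $-1$ are empty, and the argument below covers $j=0$ as well.

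Let $w,w'\in M^{j-1}$. We have
\[
Q(yw,yw)=\langle y^2\omega^{d-2j}w,w\rangle,\qquad Q(yw,\omega w')=\langle y\,\omega^{d-2j+1}w,w'\rangle.
\]
Therefore $(a_j)$ follows from \eqref{garding}, $(b_{j-1,2})$ and $(b_{j-1,1})$.

The statement $(b_{j,0})$ follows from \eqref{dual}. Let $s\ge1$ and assume $(b_{j,s'})$ for $s'<s$. For $0<t\le1$ and $\epsilon\in\{\pm1\}^s$ put
\[
\Omega_\epsilon=\omega^{d-2j-s}\prod_{i=1}^s(\omega+t\epsilon_iy_i).
\]
This is a product of elements of $\omega+\cB$. By the estimates in degree $j-1$ we can fix $t$, depending only on $d$, such that
\begin{equation}\label{close}
|Q_{\Omega_\epsilon}(\omega w,\omega w')-Q(w,w')|\le\tfrac12\|w\|\|w'\|\qquad(w,w'\in M^{j-1}).
\end{equation}

Next we claim that
\begin{equation}\label{cross}
|Q_{\Omega_\epsilon}(u,\omega w')|\le C\|u\|\|w'\|\qquad(u\in M^j,\ w'\in M^{j-1}).
\end{equation}
Expand $\Omega_\epsilon$ and write $y_I=\prod_{i\in I}y_i$ for $I\subset\{1,\dots,s\}$. The term with $I=\emptyset$ is bounded by \eqref{dual}. If $i\in I$, then
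\[
\langle y_I\,\omega^{d-2j-|I|}u,\omega w'\rangle=\langle y_{I\setminus i}\,\omega^{d-2j-|I|+1}u,\,y_iw'\rangle,
\]
which is bounded by $(b_{j,|I|-1})$ and $(a_j)$. This proves \eqref{cross}.

Fix $u\in M^j$. By \eqref{dual} and \eqref{close}, there is a unique $w\in M^{j-1}$ such that $u-\omega w$ is $Q_{\Omega_\epsilon}$-orthogonal to $\omega M^{j-1}$. By \eqref{cross} it satisfies $\|w\|\le2C\|u\|$. The pairing on $M$ is perfect, so $\Omega_\epsilon\omega(u-\omega w)=0$. The Hodge--Riemann relation for $(\Omega_\epsilon,\omega)$ now gives
\[
(-1)^jQ_{\Omega_\epsilon}(u,u)\ge(-1)^jQ_{\Omega_\epsilon}(\omega w,\omega w)\ge-\tfrac32\|w\|^2\ge-6C^2\|u\|^2.
\]
This lower bound holds for every $\epsilon$. Since $\sum_\epsilon Q_{\Omega_\epsilon}=2^sQ$, it implies the upper bound
\[
(-1)^jQ_{\Omega_\epsilon}(u,u)\le2^s(1+6C^2)\|u\|^2.
\]
So the Hermitian forms $Q_{\Omega_\epsilon}$ are bounded in terms of $d$. The identity
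\[
\sum_\epsilon\epsilon_1\cdots\epsilon_s\,\Omega_\epsilon=(2t)^s\,y_1\cdots y_s\,\omega^{d-2j-s}
\]
yields $(b_{j,s})$.
\end{proof}

\begin{rmk}
Proposition \ref{estimate} is an algebraic counterpart of the distance-decreasing property of period maps \cite{Sch73}. We need two features of it: the constant is independent of $\dim M$, and nothing is assumed above degree $k$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{manifold}]
By conjugation it is enough to consider bidegrees with $e=p-q\ge0$. Fix $e$ and put
\[
d=n-e,\qquad k=\lfloor d/2\rfloor,\qquad M^j=H^{j+e,j}(X),\qquad\langle u,v\rangle=\mathrm{i}^{e^2}\int_Xu\,\overline v.
\]
Then (HL) and (HR) in these bidegrees say that $\omega+\cB$ has the K\"ahler package up to degree $k$ on $M$. For $j\le k$, the norm of the introduction is the Hodge norm on $M^j$, and it is the dual norm on $M^{d-j}$. Multiplication by $\omega$ has norm at most $1$.

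(1) If $N_\omega\le c$ on $\cB$, then $\Omega-\omega^{d-2j}$ has operator norm at most $(1+c)^n-1$, and $\eta-\omega$ has norm at most $c$. Choose $c$ with $(1+c)^n\le\frac{11}{10}$ and apply Lemma \ref{perturb}.

(2) By (HL) for $\Omega\eta^2$ on $M^{j-1}$, there is a $Q_\Omega$-orthogonal decomposition $M^j=\eta M^{j-1}\oplus\ker\Omega\eta$. So the kernel varies continuously with the $\alpha_i$ and $\eta$. By (HL) for $\Omega$, the form $Q_\Omega$ is nondegenerate on it. As $\omega+\cB$ is connected and contains $\omega$, property (HR) holds throughout.

Thus Proposition \ref{estimate} applies. It bounds $y\colon M^j\to M^{j+1}$ for $j<k$, and by duality for $j\ge d-k$. The only other case is $d=2k+1$ and $j=k$, where the bound is $(b_{k,1})$.
\end{proof}

Here is one explicit family of inequalities that results. For $I=(i_1,\dots,i_k)$ we write $y_I=y_{i_1}\cdots y_{i_k}$.

\begin{cor}
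Let $\omega,y_1,\dots,y_m$ be real $(1,1)$-classes on a compact K\"ahler $n$-fold $X$, with all $\omega\pm y_i$ nef. For every real matrix $(a_{IJ})$ indexed by $I\in\{1,\dots,m\}^k$ and $J\in\{1,\dots,m\}^{n-k}$,
\[
\Big|\sum_{I,J}a_{IJ}\int_Xy_Iy_J\Big|\le C_n\Big(\int_X\omega^n\Big)\max_{\epsilon_I,\epsilon'_J=\pm1}\sum_{I,J}a_{IJ}\epsilon_I\epsilon'_J.
\]
\end{cor}

\begin{proof}
After adding a small K\"ahler class to $\omega$, we may assume that all $\omega\pm y_i$ are K\"ahler. By \cite{DN06,Cat08}, Theorem \ref{manifold}(2) applies to the convex hull of the $\pm y_i$. As $\|1\|^2=\int_X\omega^n$, the classes $y_I$ and $y_J$ have norm at most $C_n(\int_X\omega^n)^{1/2}$. They lie in dual Euclidean spaces. Grothendieck's inequality \cite{Pis12} says that, for vectors $u_I,v_J$ in the unit ball of a real Hilbert space, $|\sum a_{IJ}(u_I,v_J)|$ is at most twice the maximum above.
\end{proof}

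\section{From a factorization to an algebra}\label{sec construct}

This section proves the existence part of Theorem \ref{main}.

\begin{prop}\label{construct}
If $f$ has a Hilbert factorization of level $k$ and radius $r$, then $R_k(f)\ge c_nr$.
\end{prop}

The obvious candidate, a quotient of $\Sym V$, has primitive classes of the wrong sign. We adjoin the dual module, as in Nagata's idealization, which Stanley \cite{Sta78} used to construct Gorenstein algebras. The new elements are then placed in low degrees, so that the classes of the wrong sign are no longer primitive.

\begin{proof}
Replacing $\cB$ by $r\cB$, we assume $r=1$. There are four steps.

\textbf{Step 1.} \emph{An ungraded algebra.}
Let $J\subset\Sym Y$ be the ideal generated by $S^{n+1}Y$ and the null spaces of the seminorms, and put $B=\Sym Y/J=\bigoplus_aB_a$. By (F2), for $a\le k$ the space $J_a$ is exactly the null space of $\|\cdot\|_a$. By (F3) with $b=0$, the form $\lambda$ descends to $B$.

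Let $L\ge1$ be a number, to be chosen in terms of $n$. Give $B_0=\R$ its usual norm, and give $B_a$, $1\le a\le k$, the Euclidean norm
\[
|z|=L^{a-1}\|z\|_a.
\]
Let $z\mapsto z^\flat$ be the resulting isometry $B_a\to B_a^*$, and put $\sigma=1^\flat$. The space
\[
B^\vee=\bigoplus_{a=0}^kB_a^*\subset B^*
\]
is a $B$-module under $(b\varphi)(b')=\varphi(bb')$. For $2\le a\le k$ let $W_a$ be an isometric copy of $B_a$, with $z\mapsto z^W$ the identification. On $W=\bigoplus_{a=2}^kW_a$, let $\beta$ be the orthogonal sum of the inner products multiplied by $(-1)^{a-1}$. We let $B$ act on $W$ through the projection $B\to B_0$.

Define a commutative product on
\[
G=B\oplus B^\vee\oplus W
\]
by these module structures and the rules
\[
B^\vee\cdot(B^\vee\oplus W)=0,\qquad w\cdot w'=\beta(w,w')\,\sigma.
\]
The product is $B$-bilinear, because $B$ acts on $\sigma$ through $B_0$. A product of three elements of $B^\vee\oplus W$ is zero for either bracketing. Hence $G$ is associative. Put
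\[
\tau(b+\varphi+w)=\lambda(b)+\varphi(1).
\]

\textbf{Step 2.} \emph{The grading.}
For $2\le a\le k$ let $U_a=\{z^\flat+z^W:z\in B_a\}$, so that $B_a^*\oplus W_a=U_a\oplus W_a$. Then $G$ is the direct sum of the following pieces, to which we assign levels.
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
piece & $B_a$ & $B_0^*$ & $B_1^*$ & $U_a$ & $W_a$\\
\hline
level & $a$ & $1$ & $2$ & $a-1$ & $a+1$
\end{tabular}
\end{center}
Let $F^j$ be the sum of the pieces of level at most $j$. Note that $F^0=\R$, and that $B_a^*\subset F^{a+1}$ for all $a\le k$.

We check that $F^iF^j\subset F^{i+j}$. Products inside $B$, and products with $B_0$, are clear. Let $i\ge1$. Then $B_iW=0$ and
\[
B_iB_a^*\subset B_{a-i}^*\subset F^a.
\]
This suffices, because the piece involving $B_a^*$ has level at least $a-1$. Finally, a product of two elements of $B^\vee\oplus W$ lies in $\R\sigma\subset F^1$.

So $\bigoplus_{j\ge0}F^j$ is a graded algebra. Define $\int=\tau$ on its component $F^n$ of degree $n$, and $\int=0$ on the other components. Let $A$ be the quotient by the kernel of the pairing $\int xx'$. Since $\tau(1)=1$, this is a Poincar\'e algebra of degree $n$. Let $\iota(t\omega+y)$ be the class of $t+y\in F^1$. Then
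\[
\int\iota(t\omega+y)^n=\lambda\big((t+y)^n\big)=f(t\omega+y).
\]

\textbf{Step 3.} \emph{A model form.}
Let $E=B_0\oplus\dots\oplus B_k\oplus B^\vee\oplus W$, with the Euclidean norm $|\cdot|$ for which the spaces $B_a$, $B_a^*$ and $W_a$ are mutually orthogonal. It contains $F^k$. For $x=b+\varphi+w$ and $x'=b'+\varphi'+w'$ in $E$ put
\[
Q(x,x')=b_0b_0'-(b_1,b_1')+\varphi(b')+\varphi'(b)+\beta(w,w'),
\]
where $b_a$ is the component of $b$ in $B_a$. We claim that $(F^0\subset\dots\subset F^k,Q)$ is a polarized flag.

The blocks $B_0\oplus B_0^*$, $B_1\oplus B_1^*$ and $B_a\oplus B_a^*\oplus W_a$ are mutually orthogonal, both for $Q$ and for $|\cdot|$. Each block is the direct sum of the subspaces formed by the vectors in the table below. Here $z$ runs through $B_a$ and $\varepsilon=(-1)^{a-1}$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c}
block & vector $x$ & level & $Q(x,x)$\\
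\hline
$a=0$ & $z$ & $0$ & $|z|^2$\\
 & $z-z^\flat$ & $1$ & $-|z|^2$\\
\hline
$a=1$ & $z$ & $1$ & $-|z|^2$\\
 & $z+z^\flat$ & $2$ & $|z|^2$\\
\hline
$2\le a\le k$ & $z^\flat+z^W$ & $a-1$ & $\varepsilon|z|^2$\\
 & $z-\varepsilon(z^\flat+z^W)$ & $a$ & $-\varepsilon|z|^2$\\
 & $z-\varepsilon z^W$ & $a+1$ & $\varepsilon|z|^2$
\end{tabular}
\end{center}
Substitution shows that different rows are $Q$-orthogonal. For $j\le k$ the rows of level at most $j$ span $F^j$, and the sign in level $j$ is $(-1)^j$. This proves the claim.

The table also shows that the Hodge norm of this flag is comparable to $|\cdot|$ up to an absolute constant. Indeed, in each block the change of coordinates is one of four fixed invertible matrices, tensored with the identity of $B_a$.

\textbf{Step 4.} \emph{The K\"ahler package.}
Let $j\le k$ and $y,y_1,\dots,y_{n-2j}\in L^{-2}\cB$. Put $\eta=1+y$ and $\Omega=\prod_i(1+y_i)=\sum_Iy_I$ in $B$.

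By (F2), multiplication by an element of $L^{-2}\cB$ has norm at most $L^{-1}$ as a map $B_a\to B_{a+1}$ for $a<k$. The same holds for its transpose $B_{a+1}^*\to B_a^*$, and it kills $B_0^*$ and $W$. Hence
\begin{equation}\label{eta}
|\eta x-x|\le L^{-1}|x|\qquad(x\in F^{j-1}).
\end{equation}
For $x,x'\in E$ we have
\[
\tau(\Omega xx')=\lambda(\Omega bb')+\varphi(\Omega b')+\varphi'(\Omega b)+\beta(w,w').
\]
By the norm bounds just given, the two middle terms differ from $\varphi(b')+\varphi'(b)$ by at most $C_nL^{-1}|x||x'|$. The first term is the sum of the numbers $\lambda(y_Ib_ab'_{a'})$. Those with $I=\emptyset$ and $a,a'\le1$ add up to $b_0b_0'-(b_1,b_1')$, by (F1). Each of the others has absolute value at most $L^{-1}|b_a||b'_{a'}|$, by (F3) and the choice of norms. Therefore
\begin{equation}\label{omega}
|\tau(\Omega xx')-Q(x,x')|\le C_nL^{-1}|x||x'|.
\end{equation}

Choose $L$, depending only on $n$, so large that \eqref{eta} and \eqref{omega} imply the hypotheses of Lemma \ref{perturb} for $Q'(x,x')=\tau(\Omega xx')$. Then $Q'$ is nondegenerate on $F^j$. In particular $F^j\to A^j$ is an isomorphism, under which $Q'$ becomes $Q_\Omega$. By Poincar\'e duality, the kernel of $\Omega\eta$ on $A^j$ is the $Q'$-orthogonal complement of $\eta F^{j-1}$. There $(-1)^jQ'$ is positive definite. So $\iota(\omega+L^{-2}\cB)$ has the K\"ahler package up to degree $k$.
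\end{proof}

\begin{rmk}
The set $\iota(\omega+L^{-2}\cB)$ is compact and convex, and the K\"ahler package is an open condition which is invariant under positive scaling. So it holds on an open convex cone in $A^1$ containing this set. For $k=\lfloor n/2\rfloor$, the algebra $A$ therefore has a K\"ahler package in the usual sense.
\end{rmk}

\section{Proof of the main theorem}\label{sec proof}

It is convenient to allow constants in (F2) and (F3) and to remove them afterwards. Write $x_+=\max(x,0)$ and
\[
e(a,b,c)=(a-1)_++(b-1)_++c.
\]

\begin{lem}\label{rescale}
Let $C,\kappa\ge1$, and let $\|\cdot\|_a$, $a\le k$, be Euclidean seminorms satisfying {\rm(F1)}. Assume that, for $y,y_i\in r\cB$,
\[
\|yz\|_{a+1}\le C\|z\|_a\quad(a<k),
\]
and that, whenever $a,b\le k$ and $e(a,b,c)\ge1$,
\[
|\lambda(zz'y_1\cdots y_c)|\le\kappa^{e(a,b,c)}\|z\|_a\|z'\|_b.
\]
Then $\rho_k(f)\ge r/(C\kappa)$.
\end{lem}

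\begin{proof}
Use the seminorms $\kappa^{(a-1)_+}\|\cdot\|_a$ and the radius $r/(C\kappa)$. Conditions (F1) and (F2) hold, and so does (F3) when $e(a,b,c)\ge1$. If $e(a,b,c)=0$, then $c=0$ and $a,b\le1$. In that case (F3) follows from (F1), the equality $\lambda(Y)=0$ and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Proposition \ref{construct} gives $R_k(f)\ge c_n\rho_k(f)$.

Conversely, let $A$ and $\iota$ realize $f$, and let $\iota(\omega+r\cB)$ have the K\"ahler package up to degree $k$. Regard $A$ as a $\Sym V$-module, and let $C$ be the constant of Proposition \ref{estimate}. For $z\in S^aY$, let $\|z\|_a$ be the Hodge norm of its image in $A^a$.

The elements of $Y$ are primitive, so (F1) holds. By $(a_{a+1})$, we have $\|yz\|_{a+1}\le C\|z\|_a$ for $y\in r\cB$ and $a<k$. Now let $k\ge a\ge b$ and $a+b+c\le n$. Then
\[
\lambda(zz'y_1\cdots y_c)=\int zz'\,y_1\cdots y_c\,\omega^{n-a-b-c}.
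\]
Besides $z$ and $z'$ there are $n-a-b$ factors, and $n-a-b\ge a-b$. Multiply $z'$ by $a-b$ of them. The result lies in $A^a$ and has norm at most $C^{a-b}\|z'\|_b$. The remaining $n-2a$ factors define a form on $A^a$ of norm at most $C$. Thus
\[
|\lambda(zz'y_1\cdots y_c)|\le C^{k+1}\|z\|_a\|z'\|_b.
\]
Lemma \ref{rescale} with $\kappa=C^{k+1}$ gives $\rho_k(f)\ge C^{-k-2}r$. Taking the supremum over $r$ completes the proof. \qed

\subsection{Proof of Theorem \ref{hierarchy}(1)}
We use a tensor of random signs. This is a classical way to separate the supremum norm of a polynomial from its Hilbert space norms; compare Varopoulos \cite{Var74}. The following estimate is standard.

\begin{lem}\label{random}
For all $d$ and $N$ there is a linear form $S$ on $(\R^N)^{\otimes d}$, with all coefficients $\pm1$, that has the following property. For every partition $P_1,\dots,P_l$ of $\{1,\dots,d\}$ and all unit tensors $z_h\in(\R^N)^{\otimes P_h}$,
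\[
|S(z_1\otimes\dots\otimes z_l)|\le C_d\,N^{p/2},\qquad p=\max_h|P_h|.
\]
\end{lem}

\begin{proof}
Choose the signs independently and uniformly. For fixed $z_h$, Hoeffding's inequality bounds the probability of $|S(z_1\otimes\dots\otimes z_l)|>u$ by $2e^{-u^2/2}$. Each of the $l$ unit spheres has a $\frac1{2d}$-net with at most $(4d+1)^{N^p}$ points. By multilinearity, the supremum over the spheres is at most twice the maximum over the nets. Take $u$ to be a large multiple of $N^{p/2}$, and apply the union bound over the nets and the partitions.
\end{proof}

\textbf{Step 1.} \emph{The polynomial.}
Let $N=\lfloor m/d\rfloor$. Choose $d$ mutually orthogonal copies of $\R^N$ in $Y$, with orthonormal bases $e^{(h)}_i$, and write $y^{(h)}$ for the projections of $y$. Define a symmetric multilinear form by
\[
T(y_1,\dots,y_d)=\sum_{\pi\in\mathfrak S_d}S\big(y_{\pi(1)}^{(1)}\otimes\dots\otimes y_{\pi(d)}^{(d)}\big).
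\]
It satisfies the bounds of Lemma \ref{random} on $Y^{\otimes d}$, with the constant $d!\,C_d$.

Let $g(t)=\prod_{i=1}^n(t-n-1+2i)$. Its roots are symmetric about $0$, so $f_0(t\omega+y)=|y|^ng(t/|y|)$ is a polynomial in $t$ and $|y|^2$. Put
\[
f(t\omega+y)=f_0(t\omega+y)+\delta\,t^{n-d}\,T(y,\dots,y),\qquad\delta=c_nm^{-1/2},
\]
where $c_n$ is so small that $\delta n^n|T(y,\dots,y)|<1$ for $|y|=1$.

At the $n+1$ points $t=-n,-n+2,\dots,n$, the values of $g$ are nonzero integers of alternating sign. So for $|y|=1$ the polynomial $t\mapsto f(t\omega+y)$ has $n$ real roots in $(-n,n)$. Thus $f$ is hyperbolic, and its hyperbolicity cone contains $\omega+\frac1n\cB$.

Identify $S^aY$ with the symmetric tensors in $Y^{\otimes a}$, a product being the average of the corresponding tensor products. Then
\[
\lambda=\lambda_0+\delta'T,\qquad\delta'=\tbinom nd^{-1}\delta.
\]
The form $\lambda_0$ vanishes in odd degrees. In each even degree it is a multiple, depending only on $n$ and the degree, of the average of the contractions along perfect matchings. In particular $\lambda(y^2)=-\theta|y|^2$, with $\theta>0$ depending only on $n$.

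By Theorem \ref{main}, it remains to estimate $\rho_k(f)$ for $1\le k\le d/2$.

\textbf{Step 2.} \emph{The upper bound.}
Take a factorization of level $k$ and radius $r$. For $I=(i_1,\dots,i_k)$ and $J=(i_{k+1},\dots,i_d)$ put
\[
e_I=e^{(1)}_{i_1}\cdots e^{(k)}_{i_k},\qquad e_J=e^{(k+1)}_{i_{k+1}}\cdots e^{(d)}_{i_d}.
\]
The $d$ factors are mutually orthogonal, so $\lambda_0(e_Ie_J)=0$. Hence $\lambda(e_Ie_J)=\delta's_{IJ}$, where $s_{IJ}=\pm1$ are the coefficients of $S$.

By (F1) and (F2), $\|e_I\|_k\le\sqrt\theta\,r^{1-k}$. By (F3) with $b=1$, the linear form $z\mapsto\lambda(ze_J)$ on $S^kY$ has norm at most $\sqrt\theta\,r^{1-(d-k)}$. So there are vectors in a Euclidean space with
\[
\delta's_{IJ}=(u_I,v_J),\qquad|u_I|\le\sqrt\theta\,r^{1-k},\qquad|v_J|\le\sqrt\theta\,r^{1-(d-k)}.
\]
By Lemma \ref{random}, the matrix $(s_{IJ})$ has operator norm at most $C_dN^{(d-k)/2}$. Therefore
\[
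\delta'N^d=\sum_{I,J}s_{IJ}(u_I,v_J)\le C_dN^{(d-k)/2}\cdot N^{d/2}\,\theta\,r^{2-d}.
\]
This gives $r^{d-2}\le C_nm^{-(k-1)/2}$, as required.

\textbf{Step 3.} \emph{The lower bound.}
Let $\tr$ denote contraction of two indices, and $|\cdot|$ the Euclidean norm of a tensor. Define $\|\cdot\|_0$ and $\|\cdot\|_1$ by (F1), and put
\[
\|z\|_a^2=\sum_{0\le i\le a/2}|\tr^iz|^2\qquad(2\le a\le k).
\]
The tensor $\tr^i(yz)$ is an average of tensors of two kinds: permutations of $y\otimes\tr^iz$, and the contraction of $\tr^{i-1}z$ with $y$. So $\|yz\|_{a+1}\le C_n\|z\|_a$ for $y\in\cB$.

Consider a contraction of $z\otimes z'\otimes y_1\otimes\dots\otimes y_c$ along a perfect matching, with $y_i\in\cB$. The pairs inside $z$ and inside $z'$ produce $\tr^iz$ and $\tr^{i'}z'$. All other pairs join different tensors. By the Cauchy--Schwarz inequality, the result is at most $|\tr^iz||\tr^{i'}z'|$ in absolute value. Hence
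\[
|\lambda_0(zz'y_1\cdots y_c)|\le C_n\|z\|_a\|z'\|_b.
\]
The term $\delta'T$ contributes only if $a+b+c=d$, and then $e(a,b,c)\ge d-2$. By Lemma \ref{random}, its contribution is at most
\[
C_n\delta\,m^{k/2}|z||z'|\le C_nm^{(k-1)/2}\|z\|_a\|z'\|_b.
\]
So Lemma \ref{rescale} applies with $r=1$ and $\kappa=C_nm^{(k-1)/(2d-4)}$. This proves the lower bound. \qed

\subsection{Proof of Theorem \ref{hierarchy}(2)}
Let $m=\dim Y$ and $n=2k+2$. By Theorem \ref{main} and scaling, it is enough to start from a factorization of level $k$ and radius $1$, and to show that $\rho_{k+1}(f)\ge c_nm^{-1/(4k)}$. On $S^{k+1}Y$ define the seminorm
\[
\pi(z)=\inf\Big\{\sum_i\|z_i\|_k:\ z=\sum_iy_iz_i,\ y_i\in\cB,\ z_i\in S^kY\Big\}.
\]

We first compare $\pi$ with a Euclidean seminorm. By John's theorem \cite{Joh48}, there are a Euclidean norm on $Y$ whose unit ball contains $\cB$, unit vectors $x_i\in\cB$, and numbers $\mu_i>0$, such that
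\[
\sum_i\mu_i\,(x_i,\cdot)\,x_i=\mathrm{id}_Y,\qquad\sum_i\mu_i=m.
\]
Give $Y\otimes S^kY$ the Euclidean tensor product seminorm, and let $D$ be the quotient seminorm on $S^{k+1}Y$. Clearly $D\le\pi$. Every $\zeta\in Y\otimes S^kY$ can be written as $\sum_i\mu_i\,x_i\otimes\zeta_i$, where $\zeta_i$ is the contraction of $\zeta$ with $x_i$, and $\sum_i\mu_i\|\zeta_i\|_k^2=|\zeta|^2$. The Cauchy--Schwarz inequality now gives
\[
D\le\pi\le\sqrt m\,D.
\]

Let $z\in S^{k+1}Y$. By (F3), we have $|\lambda(zz')|\le\pi(z)\|z'\|_b$ for $z'\in S^bY$ with $b\le k$, and $|\lambda(zz')|\le\pi(z)\pi(z')$ for $z'\in S^{k+1}Y$. So the formulas
\[
D_b(z)=\sup_{\|z'\|_b\le1}|\lambda(zz')|\quad(b\le k),\qquad D_{k+1}(z)=\frac1{\sqrt m}\sup_{D(z')\le1}|\lambda(zz')|
\]
define Euclidean seminorms bounded by $\pi$. Put
\[
\|z\|_{k+1}^2=D(z)^2+\sum_{b=0}^{k+1}D_b(z)^2.
\]
Then $\|yz\|_{k+1}\le\sqrt{k+3}\,\|z\|_k$ for $y\in\cB$ and $z\in S^kY$.

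It remains to bound $\lambda(zz'')$ for $z\in S^{k+1}Y$ and $z''=z'y_1\cdots y_c$, where $z'\in S^bY$, $b\le k+1$ and $y_i\in\cB$. There are three cases.
\begin{itemize}
\item If $b+c>k+1$, then $\lambda(zz'')=0$.
\item If $b+c\le k$, then $|\lambda(zz'')|\le D_{b+c}(z)\|z''\|_{b+c}\le\|z\|_{k+1}\|z'\|_b$.
\item If $b+c=k+1$, then $|\lambda(zz'')|\le\sqrt m\,D_{k+1}(z)D(z'')\le\sqrt m\,\|z\|_{k+1}\|z'\|_b$.
\end{itemize}
In the last case $e(k+1,b,c)\ge2k$. Hence Lemma \ref{rescale} applies at level $k+1$, with $C=\sqrt{k+3}$ and $\kappa=m^{1/(4k)}$. \qed

\end{document}
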